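\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,paralist,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lip}{\mathrm{Lip}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Central limit theorems for measurable observables\\
of the stochastic heat equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

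\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a stochastic heat equation on $\R^d$ with a Lipschitz, possibly
degenerate, coefficient $\sigma$. The noise is Gaussian and white in time, and its
spatial covariance is any finite measure that satisfies Dalang's condition. Chen,
Khoshnevisan, Nualart and Pu proved a central limit theorem for spatial averages of
$g(u(t\,,x))$ when $g$ is Lipschitz. With no further assumption on the equation, we
prove it for every Borel function $g$ such that $g(u(t\,,0))$ has a moment of some
order greater than two. Two moments suffice when $|\sigma|$ is bounded away from zero
and infinity. For nonconstant $\sigma$, general Borel observables had been treated
only for space-time white noise in dimension one. We also prove a
Marcinkiewicz--Zygmund inequality and two functional limit theorems, including a
Donsker theorem for the spatial empirical distribution of $u(t)$. The main tool is a
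Bismut-type formula that bounds the Clark--Ocone kernel of $g(u(t\,,x))$ by its own
future.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper is concerned with the stochastic heat equation
\begin{equation}\label{SHE}
 \partial_t u=\tfrac12\Delta u+\sigma(u)\eta\quad\text{on }(0\,,\infty)\times\R^d,
 \qquad u(0)\equiv1.
\end{equation}
Here $\sigma:\R\to\R$ is Lipschitz, $\sigma(1)\neq0$, and $\eta$ is a centered
Gaussian noise with
\[
 \Cov[\eta(t\,,x)\,,\eta(s\,,y)]=\delta_0(t-s)f(x-y).
\]
The covariance $f$ is a nonnegative and nonnegative-definite measure. Our standing
hypothesis is
\begin{equation}\label{f}
 0<f(\R^d)<\infty\qquad\text{and}\qquad
 \int_{\R^d}\frac{\hat f(\xi)}{1+\|\xi\|^2}\,\d\xi<\infty.
\end{equation}
The second condition is that of Dalang \cite{Dalang}. Under it, \eqref{SHE} has a
unique predictable mild solution with locally bounded moments,
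\[
 u(t\,,x)=1+\int_{(0,t)\times\R^d}\bm p_{t-r}(x-y)\sigma(u(r\,,y))\,\eta(\d r\,\d y),
 \qquad \bm p_r(y):=\frac{\e^{-\|y\|^2/(2r)}}{(2\pi r)^{d/2}},
\]
and this solution is continuous in every $L^k(\Omega)$.

Chen, Khoshnevisan, Nualart and Pu \cite{CKNP1} showed that $u(t)$ is stationary and
ergodic. Hence the average of $g(u(t\,,x))$ over $[0\,,N]^d$ converges to
$\E[g(u(t\,,0))]$ for every Borel function $g$ for which this expectation is finite.
The law of large numbers thus needs no regularity of $g$. We ask whether the same is
true of the central limit theorem (CLT). The following is known.
\begin{compactenum}
 \item If $\sigma$ is constant, then $u(t)$ is Gaussian, and the CLT holds as soon as
 $\E[g(u(t\,,0))^2]<\infty$. This is the continuous-parameter form of the theorem of
 Breuer and Major \cite{BM}; see also \cite{CNN}.
 \item Huang, Nualart and Viitasaari \cite{HNV} treated $g(v)=v$ when $d=1$ and
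 $f=\delta_0$. Chen et al \cite{CKNP2} proved the CLT, and two functional versions of
 it, for all Lipschitz $g$ under \eqref{f}.
 \item In \cite{CKNP3}, Chen et al obtained convergence in total variation, and allowed
 $g\in C^1(\R)$ when $g(u)$ and $g'(u)$ have more than four moments. They also allowed
 functions such as $g=\log$ when $\sigma(0)=0$ and a reinforced Dalang condition holds.
 \item Very recently, Li and Milesis \cite{LM} reached Borel functions $g$ in the case
 $d=1$, $f=\delta_0$. They obtain the rate $N^{-1/2}$ in Kolmogorov distance when
 $g(u)$ has more than four moments, and note that a slower rate holds with more than two.
\end{compactenum}

The simplest form of our result removes all regularity of $g$ in the full setting of
\cite{CKNP2}. Its endpoint case involves the condition
\begin{equation}\label{E}\tag{E}
 0<\inf_{v\in\R}|\sigma(v)|\le\sup_{v\in\R}|\sigma(v)|<\infty,
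\end{equation}
which is assumed only where we say so.

\begin{theorem}\label{th:main}
 Let $t>0$, and let $g:\R\to\R$ be a Borel function with $\E(|g(u(t\,,0))|^q)<\infty$
 for some $q>2$. Then the integral
 $\mathbf B_t(g\,,g):=\int_{\R^d}\Cov[g(u(t\,,x))\,,g(u(t\,,0))]\,\d x$ converges
 absolutely, and
 \[
  N^{d/2}\left(\frac1{N^d}\int_{[0,N]^d}g(u(t\,,x))\,\d x-\E[g(u(t\,,0))]\right)
  \xrightarrow{\ \rm d\ }\mathrm N\big(0\,,\mathbf B_t(g\,,g)\big)
  \qquad\text{as }N\to\infty.
 \]
 Under \eqref{E}, both conclusions hold also for $q=2$.
\end{theorem}

Under \eqref{E} the hypothesis on $g$ is exactly that of Breuer and Major, and is the
weakest one under which $g(u(t))$ has a covariance function.

The closest earlier result is that of Li and Milesis. Their method uses two features
of white noise. The first is independence over disjoint regions. The second is that
the noise of the last $\delta$ units of time contributes a variance of order
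$\delta^{1/2}$ to $u(t\,,x)$, but only $\delta$ to the integrated covariance. Under
\eqref{f} no rate of decay of correlations is available, and the last two quantities
have the same order whenever $f$ is a bounded function. To our knowledge, the case
$q=2$ above and Theorems \ref{th:S}, \ref{th:F1} and \ref{th:F2} below are new for
white noise as well. On the other hand, we prove neither a rate nor convergence in
total variation, so those parts of \cite{LM,CKNP3} are not superseded.

Our argument runs as follows. The Poincar\'e inequalities of \cite{CKNP2} bound the
Clark--Ocone kernel of $g(u(t\,,x))$ in terms of $\lip(g)$. We show that the effect on
$u(t\,,x)$ of a perturbation of the noise at any point $(s\,,z)$ is reproduced
exactly by an adapted shift of the noise after time $s$. This bounds the kernel at time
$s$ by its norms at later times, whose squares integrate in mean to at most
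$\Var[g(u(t\,,x))]$. Trading a perturbation for an adapted shift is the idea of Bismut
\cite{Bismut} and of Elworthy and Li \cite{EL}, and shifts that correct a residual over
successive time intervals appear in Hairer and Mattingly \cite{HM}. The difficulty
here is that $f$ and $\sigma$ may both be degenerate, and that the direct estimate
just fails to give the shift a finite norm. Lemma \ref{lem:step} supplies the missing
cancellation.

We end with some conventions. The time $t>0$ is fixed, and $\nu$ is the law of
$u(t\,,0)$. After replacing $(\sigma,\eta)$ by $(-\sigma,-\eta)$ if need be, we assume
$\sigma(1)>0$. We write $\{\F_s\}$ for the augmented filtration of the noise,
$\E_s:=\E(\,\cdot\mid\F_s)$, and $\|\cdot\|_k$ for the norm of $L^k(\Omega)$. All
exponents are finite. Let $L$ be an upper bound for $\lip(\sigma)$, $\sigma(1)$ and
$1/\sigma(1)$, and under \eqref{E} also for $\sigma$ and $1/\sigma$. In
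\S\S\ref{sec:main}--\ref{sec:SRD}, the constant implied by $\lesssim$ depends only on
$d,f,t,L$ and the exponents involved. Random fields that depend on parameters are taken
in jointly measurable versions, and adapted ones in predictable versions.

\section{Main results}\label{sec:main}

\subsection{The occupation field}

Following \cite{CKNP2}, for $N>0$, $\psi\in L^1(\R^d)$ and $g\in L^1(\nu)$ we set
\[
 \cS_{N,t}(\psi\,,g):=N^{-d}\int_{\R^d}\psi(x/N)
 \big\{g(u(t\,,x))-\E[g(u(t\,,0))]\big\}\,\d x.
\]
Theorem 2.1 of \cite{CKNP2} bounds the moments of this variable in terms of $\lip(g)$.
Our principal estimate replaces $\lip(g)$ by an integral norm.

\begin{theorem}\label{th:S}
 Let $2\le k<q$. For all $N>0$, $\psi\in L^1(\R^d)\cap L^2(\R^d)$ and $g\in L^q(\nu)$,
 \begin{equation}\label{eq:S}
  \big\|N^{d/2}\cS_{N,t}(\psi\,,g)\big\|_k\lesssim\|\psi\|_{L^2(\R^d)}\|g\|_{L^q(\nu)}.
 \end{equation}
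 More precisely, if $2<p\le q$ and $\|\psi\|_{L^2(\R^d)}\le1$, then
 \begin{equation}\label{eq:MZ}
  \big\|N^{d/2}\cS_{N,t}(\psi\,,g)\big\|_k\lesssim
  \bigg\|\Big(N^{-d}\int_{\R^d}\psi(x/N)^2\,|g(u(t\,,x))|^p\,\d x\Big)^{1/p}\bigg\|_q.
 \end{equation}
 Under \eqref{E}, the bound \eqref{eq:S} holds also for $q=k\ge2$.
\end{theorem}

Call $q$ \emph{admissible} if $q>2$, or if $q=2$ and \eqref{E} holds. For such $q$,
\eqref{eq:S} extends $\cS_{N,t}$ to a continuous bilinear map from
$L^2(\R^d)\times L^q(\nu)$ to $L^2(\Omega)$, and the extension still satisfies
\eqref{eq:S}.

\begin{theorem}\label{th:cov}
 If $q$ is admissible, then for all $g,G\in L^q(\nu)$,
 \[
  \int_{\R^d}\big|\Cov[g(u(t\,,x))\,,G(u(t\,,0))]\big|\,\d x
  \lesssim\|g\|_{L^q(\nu)}\|G\|_{L^q(\nu)}.
 \]
\end{theorem}

Thus $\mathbf B_t(g\,,G):=\int\Cov[g(u(t\,,x))\,,G(u(t\,,0))]\,\d x$ is a bounded
bilinear form on $L^q(\nu)$. It is symmetric and nonnegative definite, being a limit of
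covariances of normalized spatial integrals. Let $\Gamma_t$ be the centered Gaussian
field on $L^2(\R^d)\times L^q(\nu)$ with
\[
 \Cov[\Gamma_t(\psi\,,g)\,,\Gamma_t(\Psi\,,G)]
 =\langle\psi\,,\Psi\rangle_{L^2(\R^d)}\,\mathbf B_t(g\,,G).
\]

\subsection{Functional CLTs}

For a subset $\mathscr T$ of a normed space, let $\bm N_{\mathscr T}(r)$ be the least
number of balls of radius $r$ that cover it.

\begin{theorem}\label{th:F1}
 Let $q$ be admissible. As $N\to\infty$, the finite-dimensional distributions of
 $N^{d/2}\cS_{N,t}$ on $L^2(\R^d)\times L^q(\nu)$ converge to those of $\Gamma_t$.
 If $\mathscr F\subset L^2(\R^d)$ and $\mathscr G\subset L^q(\nu)$ are compact and
 \[
  \int_0^1\big[\bm N_{\mathscr F}(r)\bm N_{\mathscr G}(r)\big]^{1/k}\,\d r<\infty
  \qquad\text{for some }k\in[2\,,q),
 \]
 then these fields have continuous versions on $\mathscr F\times\mathscr G$, and the
 convergence holds weakly in $C(\mathscr F\times\mathscr G)$.
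\end{theorem}

Theorem \ref{th:main} follows from Theorems \ref{th:cov} and \ref{th:F1} with
$\psi=\bm1_{[0,1]^d}$. Since $\|g\|_{L^q(\nu)}\lesssim|g(0)|+\lip(g)$ for every $q$,
Theorem \ref{th:F1} also contains Theorems 2.3 and 2.4 of \cite{CKNP2}, in each of which
one of the two arguments is held fixed.

For indicators of half-lines, $\bm N_{\mathscr G}(r)$ is typically of order $r^{-q}$,
so the entropy condition narrowly fails. Inequality \eqref{eq:MZ} allows us to treat
such classes too. An \emph{$r$-bracket} is a set $\{g:\,g^-\le g\le g^+\}$, where $g^\pm$
are Borel functions with $\int(g^+-g^-)\,\d\nu\le r$. Weak convergence in
$\ell^\infty$ is understood as in \cite{VW}.

\begin{theorem}\label{th:F2}
 Let $\mathscr G$ be a class of Borel functions from $\R$ to $[0\,,1]$. Suppose that,
 for some $c>0$, it can be covered by $O(r^{-c})$ $r$-brackets as $r\downarrow0$. Then
 \[
  \big\{N^{d/2}\cS_{N,t}(\bm1_{[0,y]}\,,g)\big\}_{y\in[0,1]^d,\,g\in\mathscr G},
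  \qquad\text{where }[0\,,y]:=[0\,,y_1]\times\cdots\times[0\,,y_d],
 \]
 converges weakly in $\ell^\infty([0\,,1]^d\times\mathscr G)$ to a tight version of
 $\{\Gamma_t(\bm1_{[0,y]}\,,g)\}$ as $N\to\infty$.
\end{theorem}

\section{Preliminaries}

\subsection{Heat kernel estimates}

Let $\HH_0$ be the Hilbert space generated by the form
$\langle\phi\,,\chi*f\rangle_{L^2(\R^d)}$, and let $\HH:=L^2((0\,,t);\HH_0)$. The norm of
$\HH_0$ is translation invariant, and $|\phi|\le\chi$ implies
$\|\phi\|_{\HH_0}\le\|\chi\|_{\HH_0}$. By Young's inequality,
\begin{equation}\label{Young}
 \|\phi\|_{\HH_0}^2\le f(\R^d)\|\phi\|_{L^2(\R^d)}^2.
\end{equation}
We measure time with the function $K$ given by
\[
 \kappa(r):=\|\bm p_r\|_{\HH_0}^2=(\bm p_{2r}*f)(0)
 =\frac1{(2\pi)^d}\int_{\R^d}\e^{-r\|\xi\|^2}\hat f(\xi)\,\d\xi,
 \qquad K(r):=\int_0^r\kappa(a)\,\d a.
\]
By \eqref{f}, $\kappa$ is positive and decreasing and $K$ is finite. Since also
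$\bm p_r\le2^{d/2}\bm p_{2r}$,
\begin{equation}\label{K}
 \kappa(r/2)\le2^{d/2}\kappa(r),\qquad K(r)/r\text{ is decreasing},\qquad
 K(r)\ge\kappa(t)r\ \text{ for }r\le t.
\end{equation}
We often use the elementary bound
\begin{equation}\label{absorb}
 (1+\|y\|/\sqrt a)^2\,\bm p_a(y)\lesssim\bm p_{2a}(y).
\end{equation}
It gives $\|\nabla\bm p_a\|\lesssim a^{-1/2}\bm p_{2a}$ and
$|\partial_a\bm p_a|\lesssim a^{-1}\bm p_{2a}$. Integrating these along segments and
using Minkowski's inequality, we obtain, for $a/2\le a'\le a$ and $m,m'\in\R^d$,
\begin{equation}\label{compare}
 \big\|\,|\bm p_a(\cdot-m)-\bm p_{a'}(\cdot-m')|\,\big\|_{\HH_0}
 \lesssim\sqrt{\kappa(a)}\left(\frac{\|m-m'\|}{\sqrt a}+\frac{a-a'}a\right).
\end{equation}

\subsection{A conditional Burkholder--Davis--Gundy inequality}

For $q\ge2$ define the norm
\[
 \|Z\|_{q,s}:=\operatorname{ess\,sup}\big(\E_s|Z|^q\big)^{1/q}.
\]
It increases with $s$, equals $\|Z\|_q$ at $s=0$, obeys H\"older's inequality, and is
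contracted by $\E_r$ for $r\ge s$. By the tower property,
\begin{equation}\label{product}
 \|YZ\|_{q,s}\le\|Y\|_{q,s}\|Z\|_{q,r}\qquad
 \text{if $r\ge s$ and $Y$ is $\F_r$-measurable.}
\end{equation}
If $\Phi$ is predictable, $J\subset(s\,,t)$ is an interval, and
$\|\Phi(r\,,y)\|_{q,s}\le\phi(r\,,y)$, then
\begin{equation}\label{BDG}
 \Big\|\int_{J\times\R^d}\Phi\,\d\eta\Big\|_{q,s}^2
 \le4q\int_J\|\phi(r\,,\cdot)\|_{\HH_0}^2\,\d r.
\end{equation}
This is the usual inequality \cite[\S3.2]{CKNP2}, applied under $\P(\,\cdot\mid E)$ for
each $E\in\F_s$ of positive probability.

Suppose that $\bm k(r\,,y)=\bm k^{t',x}(r\,,y)\ge0$ is a kernel such that
\begin{equation}\label{kernel}
 \int_J\|\bm k(r\,,\cdot)\|_{\HH_0}^2\,\d r\lesssim K(|J|)
 \qquad\text{for all intervals }J\subset(s\,,t'),
\end{equation}
uniformly in $t'\in(s\,,t]$ and $x$. An example is $\bm p_{t'-r}(x-y)$. Equip random
fields with the norm $\sup_{t',x}\e^{-\lambda t'}\|\Phi(t',x)\|_{q,s}$. By \eqref{BDG},
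the operator $\Phi\mapsto\int_{(s,t')\times\R^d}\bm k\Phi\,\d\eta$ has squared norm
$\lesssim K(\varepsilon)+\e^{-2\lambda\varepsilon}K(t)$ for every $\varepsilon>0$. Its
norm therefore tends to $0$ as $\lambda\to\infty$. We call this the \emph{contraction
estimate}. It yields the familiar bounds
\begin{equation}\label{stability}
 \|u(r\,,y)\|_q\lesssim1,\qquad
 \|u(r\,,y)-\tilde u(r\,,y)\|_q\lesssim\sup|\sigma-\tilde\sigma|
 \qquad(r\le t,\ y\in\R^d),
\end{equation}
where $\tilde u$ solves \eqref{SHE} with another Lipschitz coefficient $\tilde\sigma$.

\subsection{The linearized equation}\label{sec:lin}

Let $A$ be a predictable field with $|A|\le L$. For $0\le s<r<t'\le t$, the Brownian
bridge from $(s\,,z)$ to $(t',x)$ has density
\[
 \bm b(r\,,y):=\frac{\bm p_{r-s}(y-z)\bm p_{t'-r}(x-y)}{\bm p_{t'-s}(x-z)}
 =\bm p_{(r-s)(t'-r)/(t'-s)}\Big(y-z-\frac{r-s}{t'-s}(x-z)\Big).
\]
Its variance is at least $\frac12\min(r-s\,,t'-r)$. Hence
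$\|\bm b(r\,,\cdot)\|_{\HH_0}^2\lesssim\kappa(r-s)+\kappa(t'-r)$, and $\bm b$ satisfies
\eqref{kernel}; compare \cite[\S3]{CH}. By the contraction estimate, the equation
\begin{equation}\label{R}
 R_{s,z}(t',x)=1+\int_{(s,t')\times\R^d}\bm b(r\,,y)A(r\,,y)R_{s,z}(r\,,y)\,\eta(\d r\,\d y)
\end{equation}
has a unique solution with bounded moments, and for $q\ge2$ and $s\le r\le r'\le t'$,
\begin{equation}\label{Rbound}
 \|R_{s,z}(t',x)\|_{q,s}\lesssim1,\qquad \E_sR_{s,z}(t',x)=1,\qquad
 \|(\E_{r'}-\E_r)R_{s,z}(t',x)\|_{q,s}\lesssim\sqrt{K(r'-r)}.
\end{equation}
Multiplying \eqref{R} by $\bm p_{t'-s}(x-z)$ shows that
$\bm p_{t'-s}(x-z)R_{s,z}(t',x)$ is the fundamental solution of
$\partial_tw=\frac12\Delta w+Aw\eta$. By the stochastic Fubini theorem and uniqueness,
every mild solution $w$ of this equation with bounded second moments satisfies
\begin{equation}\label{superpose}
 w(t',x)=\int_{\R^d}\bm p_{t'-s}(x-z)\,w(s\,,z)\,R_{s,z}(t',x)\,\d z.
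\end{equation}

\subsection{Results from the literature}

We use the following facts.
\begin{compactenum}[(F1)]
 \item \cite[Theorem 2.3 and Lemma 4.2]{CKNP2}. If $\psi\in L^2(\R^d)$ and $g$ is
 Lipschitz, then $N^{d/2}\cS_{N,t}(\psi\,,g)\to\Gamma_t(\psi\,,g)$ in distribution. Also,
 $u(t\,,x)\in\mathbb D^{1,2}$ and $\|D_{s,z}u(t\,,x)\|_2\lesssim\bm p_{t-s}(x-z)$, where
 $D$ is the Malliavin derivative.
 \item The Clark--Ocone formula \cite{CKNP1}. If $F\in\mathbb D^{1,2}$, then
 $F-\E F=\int\E_s[D_{s,z}F]\,\eta(\d s\,\d z)$.
 \item The weak comparison principle \cite[Theorem 1.1]{CH}. Under Dalang's condition,
 two solutions with the same Lipschitz coefficient and ordered initial data, integrable
 against all Gaussian densities, are a.s.\ ordered at each space-time
 point.\footnote{It is stated in \cite{CH} for functions $f$. It extends to measures, as
 used in \cite{CKNP2}, by mollifying the noise in space.}
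 \item \cite[Proposition 5.1]{NQ}, \cite[\S3.2]{CKNP3}. Call $\sigma$ \emph{smooth} if it
 is $C^2$ with $\sigma'$ and $\sigma''$ bounded. In that case
 \[
  D_{s,z}u(t',x)=\bm p_{t'-s}(x-z)\sigma(u(s\,,z))
  +\int_{(s,t')\times\R^d}\bm p_{t'-r}(x-y)\sigma'(u(r\,,y))D_{s,z}u(r\,,y)\,\eta(\d r\,\d y).
 \]
\end{compactenum}
The last equation has only one $\HH$-valued solution with bounded second moments. So,
for smooth $\sigma$, the derivative is represented by the function
\begin{equation}\label{Du}
 D_{s,z}u(t\,,x)=\bm p_{t-s}(x-z)\,\sigma(u(s\,,z))\,R_{s,z}(t\,,x),
 \qquad\text{with }A=\sigma'(u).
\end{equation}
We always use this representative.

\section{Negative moments of the coefficient}

We shall need to divide by $\sigma(u)$. The next result allows this even when $\sigma$
has zeros or changes sign. For $d=1$ and $f=\delta_0$, the finiteness of these moments
is \cite[Lemma 4.3]{LM}. The stopping times in Step 1 follow Mueller and Nualart
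\cite{MN}. We apply them to a scalar martingale, so that no continuity of the sample
paths of $u$ is needed.

\begin{proposition}\label{pr:neg}
 For all $t'\in[0\,,t]$, $x\in\R^d$ and $q\ge2$, we have $\sigma(u(t',x))>0$ a.s.\ and
 $\|1/\sigma(u(t',x))\|_q\lesssim1$.
\end{proposition}

\begin{proof}
 \emph{Step 1.} Let $w$ solve \eqref{SHE} with a coefficient $\varsigma$ such that
 $\varsigma(0)=0$ and $\lip(\varsigma)\le L$. We claim that, for every $q\ge2$,
 \begin{equation}\label{small}
  \P\{w(t',x)\le\delta\}\lesssim\delta^q\qquad\text{for all }\delta>0.
 \end{equation}
 By (F3), $w\ge0$. Moreover $w$ solves the linear equation of \S\ref{sec:lin} with
 $A=\varsigma(w)/w$, where $0/0:=0$. Let $M_r:=\E_rw(t',x)$, $r\ge0$. This is a continuous
 martingale, constant after time $t'$, and
 $M_r=\int\bm p_{t'-r}(x-z)w(r\,,z)\,\d z$ for $r<t'$. From \eqref{superpose} with $s=r$,
 \eqref{Rbound}, and the conditional Minkowski inequality,
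 \[
  \E_r\big[(M_{r+\varepsilon}-M_r)^2\big]\le CK(\varepsilon)M_r^2
  \qquad(r\ge0,\ \varepsilon>0),
 \]
 with $C=C(d\,,f,t\,,L)$. This extends to bounded stopping times by approximating them
 from above with finitely-valued ones, because $\sup_rM_r\in L^2(\Omega)$.

 Let $T_n:=\inf\{r:\,M_r=2^{-n}\}$, with $\inf\varnothing=\infty$. Then $T_0=0$, and
 $T_n\le t'$ whenever it is finite. On $\{T_n<\infty\}$, Doob's inequality gives
 $\P(T_{n+1}-T_n\le\varepsilon\mid\F_{T_n})\le4CK(\varepsilon)$. Therefore
 \[
  \E\,\e^{-\lambda T_{n+1}}\le\big(4CK(\varepsilon)+\e^{-\lambda\varepsilon}\big)\,
  \E\,\e^{-\lambda T_n}.
 \]
 Choose first $\varepsilon$ and then $\lambda$ so that the factor in parentheses is at most
 $2^{-q}$. Then
 $\P\{w(t',x)\le2^{-n}\}\le\P\{T_n\le t\}\le\e^{\lambda t}2^{-qn}$, which proves
 \eqref{small}.

 \emph{Step 2.} Let $0<\delta\le\sigma(1)/2$. On each side of $1$, take the point $a$
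 nearest to $1$ at which $\sigma(a)=\delta$, if there is one. Then
 $|1-a|\ge1/(2L^2)$. If $\sigma(u(t',x))\le\delta$, the intermediate value theorem shows
 that
 \begin{equation}\label{beyond}
  \frac{u(t',x)-a}{1-a}\le0
 \end{equation}
 for one of these (at most two) points. Fix such an $a$, and let $\tilde u$ solve
 \eqref{SHE} with coefficient $\sigma-\delta$. Step 1 applies to
 $w:=(\tilde u-a)/(1-a)$, and \eqref{beyond} implies that
 $w(t',x)\le2L^2|u(t',x)-\tilde u(t',x)|$. By \eqref{small} and \eqref{stability}, the
 probability of \eqref{beyond} is at most
 \[
  \P\big\{w(t',x)\le\sqrt\delta\big\}
  +\P\big\{2L^2|u(t',x)-\tilde u(t',x)|\ge\sqrt\delta\big\}\lesssim\delta^{q/2}.
 \]
 Thus $\P\{\sigma(u(t',x))\le\delta\}\lesssim\delta^{q/2}$ for every $q\ge2$, and both
 assertions follow.
\end{proof}

\section{A reproducing formula for the Malliavin derivative}

In this section $\sigma$ is smooth, $A=\sigma'(u)$, and $x\in\R^d$ is fixed. No constant
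depends on $x$ or on $\sigma''$. For $0\le s<t$ and $z\in\R^d$ put
\[
 \theta(s\,,z):=1+\frac{\|x-z\|}{\sqrt{t-s}},\qquad
 I(s):=\big\{r\in[s\,,t):\,K(t-r)>\tfrac12K(t-s)\big\}.
\]
Our goal is the following.

\begin{proposition}\label{pr:key}
 Fix $(s\,,z)$ and let $\tau:=K(t-s)$. There are predictable $\HH_0$-valued processes
 $v'$ and $v''$, vanishing outside $I(s)$ and $[s\,,t)$ respectively, such that
 \begin{equation}\label{reproduce}
  \sigma(u(s\,,z))R_{s,z}(t\,,x)=\langle Du(t\,,x)\,,v'+v''\rangle_\HH\qquad\text{a.s.},
 \end{equation}
 and, for every $q\ge2$,
 \[
  \|v'\|_\HH^2\lesssim\tau^{-1}\quad\text{a.s.},\qquad
  \big\|\,\|v''\|_\HH\big\|_q\lesssim\theta(s\,,z)\,\tau^{-1/4}.
 \]
 Under \eqref{E}, the last bound holds with $\|\cdot\|_{q,s}$ in place of $\|\cdot\|_q$.
\end{proposition}

The proof requires two lemmas. The first says that, under Dalang's condition alone, $u$
and $R$ are H\"older continuous in $L^q(\Omega)$ if scales are measured by $K$.

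\begin{lemma}\label{lem:mod}
 Let $q\ge2$, $0<\varepsilon\le t$, $t'\in[t-\varepsilon\,,t]$ and $x'\in\R^d$. Then
 \begin{align*}
  \|u(t',x')-u(t\,,x)\|_q&\lesssim K(\varepsilon)^{1/4}
   \big(1+\|x-x'\|/\sqrt\varepsilon\big),\\
  \|R_{s,z}(t',x')-R_{s,z}(t\,,x)\|_{q,s}&\lesssim K(\varepsilon)^{1/4}
   \big(\theta(s\,,z)+\|x-x'\|/\sqrt\varepsilon\big)\qquad\text{if }s<t'.
 \end{align*}
\end{lemma}

\begin{proof}
 Let $\delta:=2\varepsilon\sqrt{K(t)/K(\varepsilon)}\ge2\varepsilon$. By \eqref{K},
 $K(\delta)\le(\delta/\varepsilon)K(\varepsilon)$, so
 \[
  \sqrt{K(\delta)}+\sqrt{\varepsilon/\delta}\lesssim K(\varepsilon)^{1/4}.
 \]
 Consider the second inequality, and put $h:=t-s$. In the stochastic integrals
 \eqref{R} for the two terms, the times $r>t-\delta$ contribute
 $\lesssim\sqrt{K(\delta)}$, by \eqref{Rbound}. This finishes the proof if $\delta\ge h$.

 Otherwise $t'-s\ge h/2$. For $s<r\le t-\delta$, let $(m\,,a)$ and $(m',a')$ be the means
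 and variances of the bridges that end at $(t\,,x)$ and $(t',x')$. Then
 \[
  1-\frac\varepsilon\delta\le\frac{a'}a\le1,\qquad
  \sqrt a\ge\frac{r-s}h\sqrt\delta,\qquad
  \|m-m'\|\le\frac{2(r-s)}h\Big(\|x-x'\|+\frac\varepsilon h\|x-z\|\Big).
 \]
 The right side of \eqref{compare} is therefore
 $\lesssim\sqrt{\kappa(a)}\sqrt{\varepsilon/\delta}\,
 (\theta(s\,,z)+\|x-x'\|/\sqrt\varepsilon)$. Since $\int\kappa(a)\,\d r\lesssim K(t)$ and
 $\|AR_{s,z}\|_{q,s}\lesssim1$, the bound follows from \eqref{BDG}.

 For $u$, split the mild equation at the same time $t-\delta$, and apply \eqref{compare}
 with $(m\,,a)=(x\,,t-r)$ and $(m',a')=(x',t'-r)$. Here $a\ge\delta$ and
 $a-a'\le\varepsilon$.
\end{proof}

The second lemma says that, near time $t$, all of the martingales
$r\mapsto\E_rR_{s,z}(t\,,x)$ are multiplied by nearly the same random factor, whatever the
starting point $(s\,,z)$. Define
\[
 M(r\,,r'):=\int_{(r,r')\times\R^d}\bm p_{t-\rho}(x-y)A(\rho\,,y)\,\eta(\d\rho\,\d y),
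 \qquad\text{so that}\quad\|M(r\,,r')\|_{q,r}\lesssim\sqrt{K(t-r)}.
\]

\begin{lemma}\label{lem:step}
 Let $q\ge2$, $s\le r<r'\le t$, and $R:=R_{s,z}(t\,,x)$. Then
 \[
  \big\|\E_{r'}R-(1+M(r\,,r'))\E_rR\big\|_{q,s}
  \lesssim\theta(s\,,z)\sqrt{K(t-r)}\left(\frac{K(t-r)}{K(t-s)}\right)^{1/4}.
 \]
\end{lemma}

\begin{proof}
 Write $\varepsilon:=t-r$, $h:=t-s$, $\theta:=\theta(s\,,z)$ and
 $\beta:=K(\varepsilon)/K(h)$. By \eqref{K}, $\varepsilon/h\le\beta\le1$. Also
 $K(\varepsilon)\lesssim\beta$. If $\varepsilon>h/2$, then $\beta>1/2$, and the lemma
 follows from \eqref{Rbound} and \eqref{product}.

 Suppose $\varepsilon\le h/2$. The variable to be estimated is the stochastic integral over
 $(r\,,r')\times\R^d$ of $A(\rho\,,y)$ times
 \[
  \big[\bm b(\rho\,,y)-\bm p_{t-\rho}(x-y)\big]R_{s,z}(\rho\,,y)
  +\bm p_{t-\rho}(x-y)\big[R_{s,z}(\rho\,,y)-\E_rR\big].
 \]
 With $a:=t-\rho\le\varepsilon$, the density $\bm b(\rho\,,\cdot)$ has mean $x+a(z-x)/h$
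 and variance $a(1-a/h)$. So \eqref{compare} bounds the $\HH_0$-norm of the absolute value
 of the first bracket by a constant times $\theta\sqrt{\kappa(a)\varepsilon/h}$. By
 \eqref{BDG}, the first term contributes $\lesssim\theta\sqrt{K(\varepsilon)}\,\beta^{1/2}$.

 For the second term, use Lemma \ref{lem:mod}, the bound
 $\|R-\E_rR\|_{q,s}\lesssim\sqrt{K(\varepsilon)}$, and \eqref{absorb}. They show that its
 $\|\cdot\|_{q,s}$-norm is $\lesssim\theta K(\varepsilon)^{1/4}\bm p_{2a}(x-y)$. By
 \eqref{BDG}, it contributes $\lesssim\theta\sqrt{K(\varepsilon)}\,\beta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
 Abbreviate $R_{r,y}:=R_{r,y}(t\,,x)$, $R:=R_{s,z}$ and $\theta:=\theta(s\,,z)$. To treat
 both cases at once, let $s_*:=s$ under \eqref{E}, and $s_*:=0$ otherwise. Define times
 $s=t_0<t_1<\cdots\uparrow t$ by
 \[
  K(t-t_j)=\tau_j:=2^{-j}\tau,\qquad\text{and let}\quad I_j:=[t_j\,,t_{j+1}).
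 \]
 Then $I_0=I(s)$, and $\lambda_j(\d r):=2\tau_j^{-1}\kappa(t-r)\bm1_{I_j}(r)\,\d r$ is a
 probability measure.

 \emph{Step 1: one shift for each interval.} Consider the probability density
 \[
  \pi_r(y):=\frac{\bm p_{t-r}(x-y)\,(\bm p_{t-r}*f)(x-y)}{\kappa(t-r)}
  \le2^{d/2}\bm p_{t-r}(x-y).
 \]
 The inequality holds by \eqref{K}, because the positive-definite function $\bm p_a*f$ is
 at most $(\bm p_a*f)(0)=\kappa(a/2)$. In particular
 $\int\pi_r(y)\theta(r\,,y)\,\d y\lesssim1$. Set
 \[
  \bar\sigma_r:=\int_{\R^d}\pi_r(y)\sigma(u(r\,,y))\,\d y,\qquad
  \mu_r(\d y):=\bar\sigma_r^{-1}\pi_r(y)\sigma(u(r\,,y))\,\d y.
 \]
 By Proposition \ref{pr:neg}, $\mu_r$ is an $\F_r$-measurable \emph{probability} measure.
 By the same proposition, Jensen's inequality and \eqref{stability}, or trivially under
 \eqref{E},
 \begin{equation}\label{sigma}
  \|\sigma(u(r\,,y))\|_{q,s_*}+\|1/\bar\sigma_r\|_{q,s_*}\lesssim1\qquad\text{for all }q\ge2.
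 \end{equation}
 Define the predictable process
 \[
  v_j(r\,,y):=\frac2{\tau_j\bar\sigma_r}\,\bm p_{t-r}(x-y)\bm1_{I_j}(r).
 \]
 Since $\|v_j\|_\HH^2=2\tau_j^{-1}\int\bar\sigma_r^{-2}\lambda_j(\d r)$,
 \begin{equation}\label{vj}
  \big\|\,\|v_j\|_\HH\big\|_{q,s_*}\lesssim\tau_j^{-1/2}.
 \end{equation}
 By \eqref{Du}, the response of $u(t\,,x)$ to this shift is
 \begin{equation}\label{X}
  X_j:=\langle Du(t\,,x)\,,v_j\rangle_\HH=\int\lambda_j(\d r)\int\mu_r(\d y)\,R_{r,y}.
 \end{equation}
 We claim that
 \begin{equation}\label{Xbound}
  \E_{t_i}X_i=1,\qquad\|X_i-\E_{t_j}X_i\|_{q,t_i}\lesssim\sqrt{\tau_j}\quad\text{for }j\ge i.
 \end{equation}
 The first assertion follows from $\E_rR_{r,y}=1$. For the second, note that
 \[
  X_i-\E_{t_j}X_i=\int\lambda_i(\d r)\int\mu_r(\d y)\big(R_{r,y}-\E_{r\vee t_j}R_{r,y}\big).
 \]
 Jensen's inequality for $\mu_r$ and \eqref{Rbound} bound the $\|\cdot\|_{q,r}$-norm of
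 the inner integral by a constant times $\sqrt{\tau_j}$. This proves \eqref{Xbound}.

 \emph{Step 2: successive corrections.} Let $V_{-1}:=R$, and for $j\ge0$ define
 \[
  \gamma_j:=\E_{t_j}V_{j-1},\qquad V_j:=V_{j-1}-\gamma_jX_j=R-\sum_{i=0}^j\gamma_iX_i.
 \]
 Then $\gamma_0=1$, $\gamma_j$ is $\F_{t_j}$-measurable, and $\E_{t_j}V_j=0$. It follows
 that
 \[
  V_j=(R-\E_{t_j}R)-\sum_{i=0}^j\gamma_i\,(X_i-\E_{t_j}X_i).
 \]
 Let $S_j:=\sum_{i\le j}\|\gamma_i\|_{q,s}\ge1$. By \eqref{Rbound}, \eqref{product} and
 \eqref{Xbound},
 \[
  \|\gamma_{j+1}\|_{q,s}\le\|V_j\|_{q,s}\le C\sqrt{\tau_j}\,S_j.
 \]
 Hence $S_{j+1}\le(1+C\sqrt{\tau_j})S_j$. As $\tau_j\le2^{-j}K(t)$, we get
 $\sup_jS_j\lesssim1$. Thus, for every $q\ge2$ and $j\ge0$,
 \begin{equation}\label{crude}
  \|V_j\|_{q,s}\lesssim\sqrt{\tau_j},\qquad\|\gamma_j\|_{q,s}\lesssim2^{-j/2},\qquad
  R=\sum_{i=0}^\infty\gamma_iX_i\ \text{ in }L^q(\Omega).
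 \end{equation}
 So far we know only that each $\gamma_jv_j$, $j\ge1$, has norm $O(1)$. To sum them we need
 a better bound.

 \emph{Step 3: cancellation.} Define
 \[
  \mathcal E_j(Z):=\E_{t_{j+1}}Z-\big(1+M(t_j\,,t_{j+1})\big)\E_{t_j}Z.
 \]
 This operation is linear and commutes with multiplication by $\F_{t_j}$-measurable
 variables. Because $\E_{t_j}V_j=0$,
 \begin{equation}\label{cancel}
  \gamma_{j+1}=\mathcal E_j(V_j)=\mathcal E_j(R)-\sum_{i=0}^j\gamma_i\,\mathcal E_j(X_i).
 \end{equation}
 Lemma \ref{lem:step} gives
 $\|\mathcal E_j(R)\|_{q,s}\lesssim\theta\sqrt{\tau_j}\,2^{-j/4}$. We also have
 \begin{equation}\label{EX}
  \|\mathcal E_j(X_i)\|_{q,s_*}\lesssim\sqrt{\tau_j}\,2^{-(j-i)/4}\qquad\text{for }i\le j.
 \end{equation}
 For $i=j$ this follows from \eqref{Xbound}, since
 $\mathcal E_j(X_j)=\E_{t_{j+1}}(X_j-1)-M(t_j\,,t_{j+1})$. For $i<j$ and $r\in I_i$ we have
 $K(t-r)\ge\tau_i/2$, so Lemma \ref{lem:step} gives
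 \[
  \|\mathcal E_j(R_{r,y})\|_{q,r}\lesssim\theta(r\,,y)\sqrt{\tau_j}\,2^{-(j-i)/4}.
 \]
 By \eqref{X} and \eqref{product},
 \[
  \|\mathcal E_j(X_i)\|_{q,s_*}\le\int\lambda_i(\d r)\int\d y\ \pi_r(y)
  \left\|\frac{\sigma(u(r\,,y))}{\bar\sigma_r}\right\|_{q,s_*}
  \|\mathcal E_j(R_{r,y})\|_{q,r},
 \]
 and \eqref{EX} follows from \eqref{sigma}. Now apply H\"older's inequality in
 \eqref{cancel}, using \eqref{crude} and \eqref{EX} with exponent $2q$:
 \begin{equation}\label{fine}
  \|\gamma_{j+1}\|_{q,s_*}\lesssim\sqrt{\tau_j}
  \Big(\theta2^{-j/4}+\sum_{i=0}^j2^{-i/2}2^{-(j-i)/4}\Big)
  \lesssim\theta\sqrt{\tau_j}\,2^{-j/4}.
 \end{equation}

 \emph{Step 4: summation.} By \eqref{sigma}, \eqref{vj} and \eqref{fine}, the series
 \[
  v:=\sigma(u(s\,,z))\sum_{j=0}^\infty\gamma_jv_j
 \]
 converges in $L^q(\Omega;\HH)$, and
 \[
  \big\|\,\|v-\sigma(u(s\,,z))v_0\|_\HH\big\|_{q,s_*}\lesssim\theta\lesssim\theta\tau^{-1/4}.
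 \]
 The process $v$ is predictable. By \eqref{X} and \eqref{crude},
 $\langle Du(t\,,x)\,,v\rangle_\HH=\sigma(u(s\,,z))R$. It remains to choose $v'$; we then
 set $v'':=v-v'$.

 Under \eqref{E}, the choice $v':=\sigma(u(s\,,z))v_0$ has the required properties. In
 general, take $v'(r):=\bar\sigma_rv_0(r)$. This is deterministic, and
 $\|v'\|_\HH^2=2/\tau$. Compare both $\sigma(u(s\,,z))$ and $\bar\sigma_r$ with
 $\sigma(u(t\,,x))$, using Lemma \ref{lem:mod} with $\varepsilon=t-s$. This gives
 \[
  \|\sigma(u(s\,,z))-\bar\sigma_r\|_{2q}\lesssim\theta\tau^{1/4}\qquad\text{for }r\in I_0.
 \]
 Hence the $L^{q/2}(\Omega)$-norm of
 \[
  \|\sigma(u(s\,,z))v_0-v'\|_\HH^2=\frac2\tau\int
  \left(\frac{\sigma(u(s\,,z))-\bar\sigma_r}{\bar\sigma_r}\right)^2\lambda_0(\d r)
 \]
 is $\lesssim\theta^2\tau^{-1/2}$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:S}}\label{sec:S}

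Assume for the moment that $\sigma$ is smooth and that $g\in C_b^1$, meaning that $g$ and
$g'$ are bounded and continuous. By (F2) and \eqref{Du},
\begin{equation}\label{CO}
 g(u(t\,,x))-\E[g(u(t\,,x))]=\int_{(0,t)\times\R^d}\ell_s^x(z)\,\eta(\d s\,\d z),
 \qquad\ell_s^x(z):=\bm p_{t-s}(x-z)Y_s^x(z),
\end{equation}
where $Y_s^x(z):=\E_s[g'(u(t\,,x))\sigma(u(s\,,z))R_{s,z}(t\,,x)]$. For an interval $J$
let $Q_x(J):=\int_J\|\ell_r^x\|_{\HH_0}^2\,\d r$. The It\^o isometry gives
\begin{equation}\label{energy}
 \E_s\,Q_x([s\,,t))=\Var\big(g(u(t\,,x))\mid\F_s\big)\le\E_s\big[g(u(t\,,x))^2\big].
\end{equation}
The next lemma bounds the kernel without reference to $g'$.

\begin{lemma}\label{lem:kernel}
 There are random variables $U_s^x(z)\ge0$ such that
 \begin{equation}\label{Y}
  Y_s^x(z)^2\lesssim\frac{\E_s\,Q_x(I(s))}{K(t-s)}+U_s^x(z)\,\E_s\big[g(u(t\,,x))^2\big]
 \end{equation}
 and $\|U_s^x(z)\|_m\lesssim(1+\|x-z\|/\sqrt{t-s})^2(t-s)^{-1/2}$ for every $m\ge1$. Under
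 \eqref{E}, $U_s^x(z)$ itself obeys this bound a.s. Moreover,
 \begin{equation}\label{Hardy}
  \int_r^t\frac{Q_x(I(s))}{K(t-s)}\,\d s\le\frac{\log2}{\kappa(t)}\,Q_x([r\,,t))
  \qquad\text{for }0\le r<t.
 \end{equation}
\end{lemma}

\begin{proof}
 Multiply \eqref{reproduce} by $g'(u(t\,,x))$ and apply $\E_s$. Since $v'+v''$ is
 predictable and vanishes before time $s$, we may replace $D_rg(u(t\,,x))$ by its
 conditional expectation $\ell_r^x$ given $\F_r$. Thus
 \[
  Y_s^x(z)=\E_s\langle\ell^x,v'\rangle_\HH+\E_s\langle\ell^x,v''\rangle_\HH.
 \]
 The conditional Cauchy--Schwarz inequality and \eqref{energy} give \eqref{Y} with
 $U_s^x(z):=\E_s\|v''\|_\HH^2$. The bounds on $U$ follow from Proposition \ref{pr:key} and
 \eqref{K}.

 If $\rho\in I(s)$, then $K(t-\rho)\le K(t-s)<2K(t-\rho)$. So, for fixed $\rho$, the integral
 of $\kappa(t-s)/K(t-s)$ over $\{s:\rho\in I(s)\}$ is at most $\log2$. Since
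 $\kappa(t-s)\ge\kappa(t)$, Tonelli's theorem yields \eqref{Hardy}.
\end{proof}

We also need the Garsia--Neveu lemma \cite[VI.99]{DM}. Let $\Pi$ be a continuous, adapted,
increasing process with $\Pi_0=0$, and let $\xi\ge0$ be integrable. If
$\E_r[\Pi_t-\Pi_r]\le\E_r\xi$ for all $r\le t$ (hence, by continuity, at all stopping
times), then $\|\Pi_t\|_m\le m\|\xi\|_m$ for all $m\ge1$.

\begin{proof}[Proof of Theorem \ref{th:S}]
 By homogeneity we may assume $\|\psi\|_{L^2(\R^d)}\le1$. Put
 \[
  \phi(x):=N^{-d/2}\psi(x/N),\qquad\xi_p:=\int_{\R^d}\phi(x)^2|g(u(t\,,x))|^p\,\d x,
 \]
 so that $\int\phi^2\le1$. First let $\sigma$ be smooth and $g\in C_b^1$. By \eqref{CO},
 $N^{d/2}\cS_{N,t}(\psi\,,g)$ is a stochastic integral whose quadratic variation is
 \[
  \Xi:=\int_0^t\Big\|\int\phi(x)\ell_s^x\,\d x\Big\|_{\HH_0}^2\d s
  \le f(\R^d)\int_0^t\d s\int\d x\ \phi(x)^2\int\d z\ \bm p_{t-s}(x-z)Y_s^x(z)^2.
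 \]
 Here we used \eqref{Young}, and Jensen's inequality for the probability measure
 $\bm p_{t-s}(x-z)\,\d x$. By \eqref{Y}, $\Xi\lesssim\Pi_t+\int_0^t\Theta_s\,\d s$, where
 \[
  \Pi_r:=\int_0^r\d s\int\d x\ \phi(x)^2\,\frac{\E_s\,Q_x(I(s))}{K(t-s)},\qquad
  \Theta_s:=\int\phi(x)^2\,\bar U_s^x\,\E_s\big[g(u(t\,,x))^2\big]\,\d x,
 \]
 and $\bar U_s^x:=\int\bm p_{t-s}(x-z)U_s^x(z)\,\d z$. Note that
 $\|\bar U_s^x\|_m\lesssim(t-s)^{-1/2}$ for every $m\ge1$.

 By \eqref{Hardy} and \eqref{energy}, $\E_r[\Pi_t-\Pi_r]\lesssim\E_r\xi_2$. The
 Garsia--Neveu lemma therefore gives
 \begin{equation}\label{Pi}
  \|\Pi_t\|_{k/2}\lesssim\|\xi_2\|_{k/2}.
 \end{equation}
 Since $\xi_2\le\xi_p^{2/p}$, the right side is at most $\|\xi_p^{1/p}\|_q^2$. Next, by
 H\"older's inequality in $x$ and the conditional Jensen inequality,
 \[
  \Theta_s\le\Big(\int\phi(x)^2(\bar U_s^x)^{p/(p-2)}\,\d x\Big)^{(p-2)/p}(\E_s\xi_p)^{2/p}.
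 \]
 Every $L^m(\Omega)$-norm of the first factor is $\lesssim(t-s)^{-1/2}$. Since $q\ge p$, the
 $L^{q/2}(\Omega)$-norm of the second is at most $\|\xi_p^{1/p}\|_q^2$. Since $q>k$,
 H\"older's inequality gives
 $\|\Theta_s\|_{k/2}\lesssim(t-s)^{-1/2}\|\xi_p^{1/p}\|_q^2$. Altogether,
 $\|\Xi\|_{k/2}\lesssim\|\xi_p^{1/p}\|_q^2$, and \eqref{eq:MZ} follows from the
 Burkholder--Davis--Gundy inequality. Taking $p=q$ and using stationarity gives
 \eqref{eq:S}.

 Under \eqref{E} we have $\Theta_s\lesssim(t-s)^{-1/2}\E_s\xi_2$. Together with \eqref{Pi},
 this yields $\|\Xi\|_{k/2}\lesssim\|\xi_2\|_{k/2}\le\|g\|_{L^k(\nu)}^2$, and hence
 \eqref{eq:S} with $q=k$.

 Now let $\sigma$ be only Lipschitz. Its mollifications are smooth, converge to it
 uniformly, and eventually satisfy our hypotheses with $2L$ in place of $L$. By
 \eqref{stability}, both sides of \eqref{eq:S} and \eqref{eq:MZ} converge along this
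 approximation for each $g\in C_b^1$. Finally, for fixed $N$ and
 $\psi\in L^1\cap L^2$, both sides are continuous seminorms of $g\in L^q(\nu)$, and $C_b^1$ is
 dense in that space.
\end{proof}

\section{Short-range dependence}\label{sec:SRD}

\subsection{Proof of Theorem \ref{th:cov}}

Let $\sigma$ be smooth and $g,G\in C_b^1$. By translation invariance, $\E\,Q_x(J)$ does not
depend on $x$. Define $m_g\ge0$ by
\[
 m_g(s)^2:=\frac{\E\,Q_0(I(s))}{K(t-s)}+\frac{\|g\|_{L^q(\nu)}^2}{\sqrt{t-s}},
\]
and $m_G$ likewise. By \eqref{Hardy} and \eqref{energy},
$\int_0^tm_g(s)^2\,\d s\lesssim\|g\|_{L^q(\nu)}^2$. Take expectations in \eqref{Y}, using
H\"older's inequality if $q>2$ and the almost sure bound on $U$ if $q=2$. With
\eqref{absorb}, this gives
\[
 \|\ell_s^x(z)\|_2\lesssim m_g(s)\,\bm p_{2(t-s)}(x-z).
\]
The It\^o isometry now shows that
\[
 \big|\Cov[g(u(t\,,x))\,,G(u(t\,,0))]\big|
 \lesssim\int_0^tm_g(s)m_G(s)\,(\bm p_{4(t-s)}*f)(x)\,\d s.
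\]
Integrate in $x$ and apply the Cauchy--Schwarz inequality in $s$ to obtain the theorem in
this case. The two approximations at the end of \S\ref{sec:S} and Fatou's lemma give the
general case.\qed

\subsection{Non-degeneracy}

Chen et al \cite[\S5.2]{CKNP2} asked whether $\mathbf B_t(g\,,g)>0$ for some Lipschitz $g$,
and answered the question under sign conditions on $\sigma$. The following holds for every
$\sigma$ with $\sigma(1)\ne0$. It extends \cite[Corollary 1.4]{LM} and the criterion in
\cite[Theorem 2.1]{CKNP3}. As in \cite{CKNP3}, it rests on the sign of the Malliavin
derivative.

\begin{proposition}\label{pr:ND}
 Let $q$ be admissible. If $g\in L^q(\nu)$ is monotone and $g(u(t\,,0))$ is not a.s.\
 constant, then $\mathbf B_t(g\,,g)>0$.
\end{proposition}

\begin{proof}
 We may assume that $g$ is nondecreasing. The function
 $c(x):=\Cov[g(u(t\,,x))\,,g(u(t\,,0))]$ is continuous, being a uniform limit of the
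 corresponding functions for Lipschitz approximations of $g$ in $L^2(\nu)$. Since
 $c(0)>0$, it suffices to show that $c\ge0$. The function $g$ is an $L^2(\nu)$-limit of
 nondecreasing functions in $C_b^1$. By this and \eqref{stability}, we may assume that
 $g\in C_b^1$ and that $\sigma$ is smooth.

 Let $\chi\ge0$ be bounded and measurable, and let $u^\varepsilon$ be the solution
 restarted at time $s$ from $u(s)+\varepsilon\chi$. By (F3), applied conditionally on
 $\F_s$, $u^\varepsilon\ge u$. The contraction estimate gives
 $\|u^\varepsilon-u\|_4=O(\varepsilon)$, uniformly on $[s\,,t]\times\R^d$. Since
 $\sigma''$ is bounded, a second application shows that $(u^\varepsilon-u)/\varepsilon$
 converges in $L^2(\Omega)$ to the solution of the linearized equation started from
 $\chi$. By \eqref{superpose},
 $\int\bm p_{t-s}(x-z)\chi(z)R_{s,z}(t\,,x)\,\d z\ge0$ a.s. Hence
 $R_{s,z}(t\,,x)\ge0$ a.s.\ for almost every $z$. By Proposition \ref{pr:neg}, the kernels
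 in \eqref{CO} are then nonnegative. As $f\ge0$, we conclude that
 $c(x)=\E\langle\ell^x,\ell^0\rangle_\HH\ge0$.
\end{proof}

\section{Proof of Theorems \ref{th:F1} and \ref{th:F2}}

In this section implied constants may also depend on the functions and classes under
consideration, but not on $N$.

\subsection{Convergence of finite-dimensional distributions}

By the Cram\'er--Wold device and bilinearity, we must show that
\begin{equation}\label{fdd}
 N^{d/2}\sum_{i=1}^n\cS_{N,t}(\psi_i\,,g_i)\xrightarrow{\ \rm d\ }
 \sum_{i=1}^n\Gamma_t(\psi_i\,,g_i)
\end{equation}
for all $\psi_i\in L^2(\R^d)$ and $g_i\in L^q(\nu)$. By Theorems \ref{th:S} and
\ref{th:cov}, both sides are continuous functions of $(\psi_i\,,g_i)_{i\le n}$ with values
in $L^2(\Omega)$, uniformly in $N$. Testing against bounded Lipschitz functions, we see
that it is enough to prove \eqref{fdd} on a dense set. So let each $g_i$ be Lipschitz, and
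let each $\psi_i$ be a linear combination of the indicators of disjoint cubes
$C_1,\ldots,C_m$. The left side of \eqref{fdd} then equals $F_1+\cdots+F_m$, where
$F_j=N^{d/2}\cS_{N,t}(\bm1_{C_j}\,,G_j)$ and $G_j$ is Lipschitz.

By (F1), each $F_j$ converges in distribution to $\Gamma_t(\bm1_{C_j}\,,G_j)$, and these
Gaussian variables are independent. Asymptotic independence of the $F_j$ follows by the
argument of \cite[\S6]{CKNP2}, which we repeat because the $G_j$ differ. By (F1),
\[
 \|D_{s,z}F_j\|_2\lesssim N^{-d/2}(\bm p_{t-s}*\bm1_{NC_j})(z).
\]
So (F2) and the chain rule give, for $2\le l\le m$,
\begin{multline*}
 \Big|\E\,\e^{i(F_1+\cdots+F_l)}-\E\,\e^{i(F_1+\cdots+F_{l-1})}\,\E\,\e^{iF_l}\Big|\\
 \lesssim\sum_{j<l}\int_0^t\d s\int_{\R^d}\d w\ (\bm p_{2s}*f)(w)\,
 \mathrm{Leb}\big(C_j\cap(C_l+w/N)\big).
\end{multline*}
The right side tends to $0$ by dominated convergence. The same holds after multiplying
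all $G_j$ by a real number. Hence the characteristic function of $\sum_jF_j$ converges to
the product of the limiting characteristic functions, which proves \eqref{fdd}.

\subsection{Tightness}

We use the following chaining bound \cite[Theorem 2.2.4]{VW}. Let $Z$ be a separable
process on a semimetric space $(\mathscr T,\mathsf d)$ with packing numbers $\bm P(r)$, and
suppose $\|Z(\alpha)-Z(\beta)\|_k\le C\mathsf d(\alpha\,,\beta)$. Then, for all
$\delta,\zeta>0$,
\begin{equation}\label{chain}
 \Big\|\sup_{\mathsf d(\alpha,\beta)\le\delta}|Z(\alpha)-Z(\beta)|\Big\|_k
 \le C'\Big(\int_0^\zeta\bm P(r)^{1/k}\,\d r+\delta\bm P(\zeta)^{2/k}\Big),
\end{equation}
where $C'$ depends only on $C$ and $k$.

\begin{proof}[Proof of Theorem \ref{th:F1}]
 The first assertion is \eqref{fdd}. On $\mathscr F\times\mathscr G$ use the distance
 $\|\psi-\Psi\|_{L^2(\R^d)}\vee\|g-G\|_{L^q(\nu)}$, for which
 $\bm P(r)\le\bm N_{\mathscr F}(r/2)\bm N_{\mathscr G}(r/2)$. By \eqref{eq:S},
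 $N^{d/2}\cS_{N,t}$ satisfies the hypothesis of \eqref{chain} uniformly in $N$. Letting
 $\delta\to0$ and then $\zeta\to0$ gives continuous versions and tightness in
 $C(\mathscr F\times\mathscr G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:F2}]
 Let $N\ge1$ and $Z_N(y\,,g):=N^{d/2}\cS_{N,t}(\bm1_{[0,y]}\,,g)$. Let $h$ be a Borel
 function with $|h|\le1$. Apply \eqref{eq:MZ} with $p=3$ and $q=3k$, and then apply
 \eqref{eq:S} to $|h|$. For every $k\ge2$ and $y\in[0\,,1]^d$ this gives
 \begin{equation}\label{self}
  \|Z_N(y\,,h)\|_k\lesssim\Big\|N^{-d}\int_{[0,N]^d}|h(u(t\,,x))|\,\d x\Big\|_k^{1/3}
  \lesssim\|h\|_{L^1(\nu)}^{1/3}+N^{-d/6},
 \end{equation}
 uniformly in $h$ and $y$. The exponents on the right do not depend on $k$; this is what
 \eqref{eq:MZ} gains over \eqref{eq:S}. Equip $\mathscr T:=[0\,,1]^d\times\mathscr G$ with
 \[
  \mathsf d\big((y\,,g)\,,(y',G)\big):=\big(\|y-y'\|+\|g-G\|_{L^1(\nu)}\big)^{1/3}.
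 \]
 Its packing numbers grow polynomially in $1/r$. By \eqref{self}, and by \eqref{eq:S} for
 the increments in $y$,
 \[
  \|Z_N(\alpha)-Z_N(\beta)\|_k\lesssim\mathsf d_N(\alpha\,,\beta)
  :=\mathsf d(\alpha\,,\beta)+N^{-d/6}\bm1_{\{\alpha\ne\beta\}}
  \qquad(\alpha,\beta\in\mathscr T).
 \]

 Cover $\mathscr G$ by $O(N^{cd})$ $N^{-d}$-brackets $[g_i^-,g_i^+]$. We may assume that
 $0\le g_i^-\le g_i^+\le1$ and that each bracket contains some $g_i\in\mathscr G$. Let
 $\mathscr T_N$ consist of the pairs $(y',g_i)$, where $y'$ runs over a regular grid in
 $[0\,,1]^d$ of mesh $1/\lceil N^d\rceil$. Then $|\mathscr T_N|\lesssim N^b$, where
 $b:=d(c+d)$. Given $(y\,,g)\in\mathscr T$, choose a nearest grid point $y'$ and a bracket
 $i$ that contains $g$. The two pairs are at $\mathsf d$-distance $O(N^{-d/3})$, and
 pathwise
 \[
  |Z_N(y\,,g)-Z_N(y',g_i)|\lesssim N^{-d/2}
  +\max_l\big|Z_N\big((1,\ldots,1)\,,g_l^+-g_l^-\big)\big|.
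 \]
 By \eqref{self}, the right side has $L^k(\Omega)$-norm $\lesssim N^{b/k-d/6}$. This tends
 to $0$ if $k$ is large.

 It remains to control $Z_N$ on $\mathscr T_N$. The packing numbers of
 $(\mathscr T_N\,,\mathsf d_N)$ are $\lesssim r^{-b'}$ for $r\le1$, with $b'$ independent of
 $N$ and $k$. Indeed, for $r\ge2N^{-d/6}$ they are bounded by those of
 $(\mathscr T,\mathsf d)$ at $r/2$, and for smaller $r$ they are at most
 $|\mathscr T_N|\lesssim r^{-6b/d}$. Take $k>\max(b',6b/d\,,2)$ and apply \eqref{chain} on
 $\mathscr T_N$. Together with the preceding paragraph, this shows that for every
 $\varepsilon>0$,
 \[
  \lim_{\delta\downarrow0}\limsup_{N\to\infty}\P^*\Big\{
  \sup_{\mathsf d(\alpha,\beta)\le\delta}|Z_N(\alpha)-Z_N(\beta)|>\varepsilon\Big\}=0,
 \]
 where $\P^*$ is outer probability. On a totally bounded space, this asymptotic
 equicontinuity and \eqref{fdd} imply weak convergence in $\ell^\infty$ to a tight limit
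 \cite[Theorems 1.5.4 and 1.5.7]{VW}.
\end{proof}

\subsection{Examples}

\begin{example}
 Cutting $\R$ at quantiles of $\nu$ covers $\{\bm1_{(-\infty,a]}:a\in\R\}$ by $O(1/r)$
 $r$-brackets. By Theorem \ref{th:F2}, the empirical process
 \[
  a\mapsto N^{d/2}\Big(N^{-d}\,\mathrm{Leb}\{x\in[0\,,N]^d:u(t\,,x)\le a\}
  -\P\{u(t\,,0)\le a\}\Big)
 \]
 converges weakly in $\ell^\infty(\R)$ to a centered Gaussian process. By Proposition
 \ref{pr:ND}, the limiting variance is positive whenever $0<\P\{u(t\,,0)\le a\}<1$.
\end{example}

\begin{example}
 The class $\mathscr F=\{\bm1_{[0,y]}:y\in[0\,,1]^d\}$ has
 $\bm N_{\mathscr F}(r)\lesssim r^{-2d}$. So if $g\in L^q(\nu)$ for some $q>2d$, then
 $y\mapsto N^{d/2}\cS_{N,t}(\bm1_{[0,y]}\,,g)$ converges weakly in $C([0\,,1]^d)$ to
 $\sqrt{\mathbf B_t(g\,,g)}$ times a Brownian sheet.
\end{example}

\begin{example}
 If $\sigma(v)=v$, Proposition \ref{pr:neg} shows that $\log u(t\,,0)$ and all real powers of
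 $u(t\,,0)$ have moments of every order. Hence the Hopf--Cole solution $\log u$ of the KPZ
 equation satisfies the CLT under \eqref{f} alone, without the reinforced Dalang
 condition of \cite{CKNP3}.
\end{example}

\end{document}
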